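\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Tot}{Tot}
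\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator*{\colim}{colim}

\title{Slope two ranges in representation stability for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a regularity theorem for $\FI$-modules that extend to the category of possibly degenerate integral pairings, and we apply it to congruence subgroups. Let $I$ be an ideal in a ring $R$ satisfying Bass's condition $\SR_{d+2}$, where $d\geq 1$. We show that, with any coefficients, the $\FI$-module $\rH_k(\GL(R,I))$ is generated in degree $\leq 2k+d-1$ and presented in degree $\leq 2k+d$. The best earlier bounds had slope $4$. The new ones coincide with van der Kallen's stable range for $\GL_n(R)$ itself. For a nonzero proper ideal in a Dedekind domain, the generation degree of the integral homology is exactly $2k$.
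\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\FI$-module is a functor from finite sets and injections to abelian groups. Its stable behavior is measured by the degrees $t_i(M)$ of its $\FI$-homology groups: $t_0(M)$ is the \emph{generation degree}, and $\max(t_0(M),t_1(M))$ is the \emph{presentation degree}. A third invariant, the \emph{local degree}, says when the dimensions of the $M_n$ become polynomial in $n$.

Many $\FI$-modules arise as the homology of a complex whose $\FI$-hyperhomology is known to vanish in a linear range. Church, Miller, Nagpal and Reinhold \cite[Theorem~B]{CMNR} showed that the homology of such a complex has a quadratic stable range. Gan and Li \cite{GL} obtained a linear range, with twice the slope of the input. The factor of two comes from the Church--Ellenberg inequality $t_i\leq t_0+t_1+i-1$ \cite[Theorem~A]{CE}. That inequality is essentially sharp \cite{Bah}, so one has to use some further structure in order to do better. In this paper we identify a structure that removes the factor of two, and we show that congruence subgroups have it.

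\subsection*{Stability arguments with degenerate pairings}

Let $\cP$ be the category of pairs $(V,W)$ of finitely generated free abelian groups with a bilinear pairing $W\times V\to\Z$, which is allowed to be degenerate. It has three basic objects: $\sh=(\Z,\Z)$ with the standard pairing, $\sv=(\Z,0)$, and $\sw=(0,\Z)$. A \emph{$\cP$-module} is a functor from $\cP$ to abelian groups. It restricts to an $\FI$-module along $S\mapsto\sh^{S}$. The $\FI$-hyperhomology of a complex $C$ of $\cP$-modules is computed by differentiating repeatedly in the direction $\sh$. If derivatives in the directions $\sv$ and $\sw$ are also allowed, the degree of the $k$th hyperhomology is replaced by an invariant $T_k(C)$; see Definition~\ref{def:T}.

\begin{atheorem}\label{thm:A}
Let $C$ be a non-negatively graded complex of $\cP$-modules with $T_k(C)\leq\alpha k+\beta$ for all $k$. Then for all $i,k\geq0$ we have
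\[t_i(\rH_k(C))\leq \alpha k+\beta+\max(\alpha-1,1)+i.\]
\end{atheorem}

A more precise form is Theorem~\ref{thm:quant}. The proof rests on two observations. Derivatives in the directions $\sv$ and $\sw$ commute with homology, since these objects map to $0$. And the two inclusions $\sh\to\sh\oplus\sh$ are joined by three elementary moves, each in one of these two directions. Induction on derivatives goes back to \cite{CE}. Degenerate forms were used to study stable homology by Djament and Vespa \cite{DV}, and for congruence subgroups by Djament \cite{Dj}.

\subsection*{Congruence subgroups}

For a two-sided ideal $I$ in a ring $R$ and a finite set $S$, let $\GL_S(R,I)$ be the kernel of $\GL_S(R)\to\GL_S(R/I)$. These groups form an $\FI$-group $\GL(R,I)$. We allow $I=R$.

\begin{atheorem}\label{thm:B}
Let $I$ be an ideal in a ring $R$ satisfying Bass's stable range condition $\SR_{d+2}$, where $d\geq1$. Let $A$ be an abelian group and put $M=\rH_k(\GL(R,I);A)$. Then we have:
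\begin{enumerate}
\item The generation degree of $M$ is $\leq 2k+d-1$.
\item The presentation degree of $M$ is $\leq 2k+d$.
\item More generally, $t_i(M)\leq 2k+d-1+i$ for all $i\geq0$.
\item The local degree of $M$ is $\leq 2k+d-1$.
\end{enumerate}
In particular, we have:
\begin{enumerate}[label=(\alph*)]
\item For every $n$, the map
\[\colim_{S\subset[n],\ |S|\leq N}\rH_k(\GL_S(R,I);A)\longrightarrow\rH_k(\GL_n(R,I);A)\]
is surjective if $N\geq 2k+d-1$ and bijective if $N\geq 2k+d$.
\item The map $\rH_k(\GL_n(R,I);A)\to\rH_k(\GL_{n+1}(R,I);A)$ is injective for $n\geq 2k+d$.
\item If $A$ is a field and every $M_n$ is finite dimensional, then $\dim M_n$ agrees with a polynomial in $n$ for $n\geq 2k+d$.
\end{enumerate}
\end{atheorem}

Since $\SR_2$ implies $\SR_3$, the case $d=1$ covers fields and local rings as well as Dedekind domains. The proof only uses a stable range condition on the ideal (Definition~\ref{def:SR}). So the conclusions with $d=1$ also hold whenever $I$ lies in the Jacobson radical of an arbitrary ring.

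The first stability theorems for these $\FI$-modules are due to Putman \cite{Pu}, Church--Ellenberg--Farb--Nagpal \cite{CEFN}, and Church--Ellenberg \cite{CE}; their ranges were exponential or inexplicit. A quadratic range was proved in \cite[Application~B]{CMNR}. Gan and Li \cite{GL} bounded the generation and presentation degrees by $4k+2d+1$ and $4k+2d+6$. Bahran \cite{Bah} lowered the constants: his general theorem gives $4k+2d$ and $4k+2d+1$ from the same input. To our knowledge these are the best earlier bounds. Djament \cite{Dj} proved that the eventual polynomial degree of $\rH_k(\GL(R,I))$ is at most $2k$ for every $I$, a result that does not address when stability begins. For $I=R$, Theorem~\ref{thm:B} is van der Kallen's homological stability theorem \cite{vdK}, with the same range.

\subsection*{The complex of mod-$I$ frames}

The topological input in \cite{CMNR} is Charney's theorem \cite{Cha} on split partial bases, whose connectivity has slope $\frac12$. Degenerate pairings let us use unsplit frames, whose connectivity has slope $1$. Let $Y_n$ be the simplicial complex whose simplices are the sets of columns of a matrix in $\GL_n(R,I)$, each column being labelled by its position.

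\begin{atheorem}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:B}, the complex $Y_n$ is $(n-d-2)$-acyclic, and so is every inflation of it.
\end{atheorem}

Inflations are defined in \S\ref{sec:simplicial}. Theorem~\ref{thm:C} is a congruence version of van der Kallen's theorem on unimodular sequences \cite{vdK}, and it is close to the results of \cite{Cha}. We prove it in full, adapting van der Kallen's method, because we need this labelled version with exactly this bound.

\subsection*{Sharpness}

\begin{atheorem}\label{thm:D}
We have the following:
\begin{enumerate}
\item If $I$ is a nonzero proper ideal in a Dedekind domain $R$, then $\rH_k(\GL(R,I);\Z)$ has generation degree exactly $2k$ for every $k$.
\item If $p$ is an odd prime, then $\rH_1(\GL(\Z,p\Z);\Z)$ attains the bounds (1), (2) and (4) of Theorem~\ref{thm:B}.
\item For every $d\geq1$ there is a proper ideal $I$ in a ring $R$ satisfying $\SR_{d+2}$ such that $\rH_1(\GL(R,I);\Z)$ has generation degree exactly $d+1$.
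\end{enumerate}
\end{atheorem}

Thus the slope in Theorem~\ref{thm:B} is optimal, and the bound on the generation degree is optimal whenever $d=1$ or $k=1$. For ideals as in (1) the presentation degree is $2k$ or $2k+1$; we do not decide which when $k\geq 2$. We also do not claim that the additive constant is optimal when $d,k\geq2$. For $I=R$, Suslin \cite{Su} replaced $2k+d-1$ by $\max(2k,k+d)$, and we do not know whether this can be done for all ideals.

\subsection*{Outline of the paper}

In \S\ref{sec:prelim} we fix notation for $\FI$-modules and introduce $\cP$-modules. Theorem~\ref{thm:A} is proved in \S\ref{sec:reg}. In \S\ref{sec:cong} we extend congruence subgroups to $\cP$ and deduce Theorem~\ref{thm:B} from Theorem~\ref{thm:C}. The proof of Theorem~\ref{thm:C} is in \S\ref{sec:frames}, which is independent of the earlier sections. Theorem~\ref{thm:D} is proved in \S\ref{sec:sharp}.

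\section{Preliminaries on $\FI$-modules and $\cP$-modules}\label{sec:prelim}

All chain complexes are non-negatively graded, except for reduced chain complexes of simplicial complexes. We set $\sup\emptyset=-\infty$.

\subsection{$\FI$-homology}

Given a commutative cube $(F_S)_{S\subset P}$ of chain complexes, $\Tot_S F_S$ denotes its total complex, in which $F_S$ is shifted up by $|P\setminus S|$. This is an iterated mapping cone. By \cite[Proposition~5.10]{CE}, the $\FI$-homology of an $\FI$-module $M$ is
\begin{equation}\label{eq:koszul}
\rH_i^{\FI}(M)_n=\rH_i\big(\Tot_{S\subset[n]}M_S\big).
\end{equation}
We put $t_i(M)=\sup\{n:\rH_i^{\FI}(M)_n\neq0\}$. The shift $\Sigma M$ is defined by $(\Sigma M)_S=M_{S\sqcup\{\star\}}$. An $\FI$-module is \emph{semi-induced} if it has a finite filtration whose quotients are induced from symmetric groups; all the structure maps of such a module are injective. We use the following known facts, of which the second may be taken as the definition of the local degree $h^{\max}(M)\geq-1$.

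\begin{proposition}\label{prop:known}
Let $M$ be an $\FI$-module with finite presentation degree. Then $\Sigma M$ has finite presentation degree, and:
\begin{enumerate}
\item If $\rH_i^{\FI}(M)=0$ for all $i>0$, then $M$ is semi-induced.
\item $\Sigma^nM$ is semi-induced if and only if $n>h^{\max}(M)$.
\item If $M$ is defined over a field and each $M_n$ is finite dimensional, then $\dim M_n$ is polynomial in $n$ for $n>h^{\max}(M)$.
\item The maps $\colim_{S\subset[n],\,|S|\leq N}M_S\to M_n$ are surjective if $N\geq t_0(M)$, and bijective if also $N\geq t_1(M)$.
\end{enumerate}
\end{proposition}

See \cite[Theorems~2.3 and~2.5, Corollary~2.13, Proposition~2.14]{CMNR} and \cite[Theorem~C]{CE}.

\subsection{Pairings and derivatives}

A morphism $(V,W)\to(V',W')$ in $\cP$ is a pair of homomorphisms $V\to V'$ and $W\to W'$ that together preserve the pairing. They need not be injective. Orthogonal sum makes $\cP$ symmetric monoidal, and its unit $0$ is initial. There are morphisms $\sv\to\sh$, $\sv\to0$ and $\sw\to0$. A morphism $\sh\to(V,W)$ is the same as a pair $(p,\xi)\in V\times W$ with $\langle\xi,p\rangle=1$.

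A \emph{$\cP$-complex} is a chain complex of $\cP$-modules. We regard $\cP$-modules as $\cP$-complexes concentrated in degree $0$. For an object $Y$ put $(\Sigma_YC)(X)=C(X\oplus Y)$, and define
\[\Delta_\sv=\ker(\Sigma_\sv\to\id),\qquad \Delta_\sw=\ker(\Sigma_\sw\to\id),\qquad \Delta_\sh=\Cone(\id\to\Sigma_\sh),\qquad \nabla=\Cone(\Sigma_\sv\to\Sigma_\sh).\]
These four functors are exact, preserve quasi-isomorphisms, and commute with each other up to natural isomorphism. They also preserve the property of having homology only in degrees $\geq k$.

We have $\Sigma_\sv=\id\oplus\Delta_\sv$. So $\Delta_\sv$ commutes with homology and is naturally quasi-isomorphic to $\Cone(\id\to\Sigma_\sv)$. The same holds for $\sw$. The factorization $\id\to\Sigma_\sv\to\Sigma_\sh$ gives an exact triangle
\begin{equation}\label{eq:triangle}
\Delta_\sv C\to\Delta_\sh C\to\nabla C.
\end{equation}

Let $\tau_{<k}C=\tau_{\leq k-1}C$ be the canonical truncation. This is a quotient of $C$ with the same homology in degrees $<k$ and none in degrees $\geq k$.

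\begin{definition}\label{def:T}
For a $\cP$-complex $C$, write $C^{a,b,c}=\Delta_\sv^a\Delta_\sw^b\Delta_\sh^cC$, and set
\[T_k(C)=\sup\{a+b+c:\rH_k(C^{a,b,c}(0))\neq0\},\qquad s_k(C)=T_k(\tau_{<k}C).\]
\end{definition}

By \eqref{eq:koszul}, a $\cP$-module $M$ satisfies
\begin{equation}\label{eq:shift}
\rH_i^{\FI}(\Sigma^nM)_c=\rH_i(M^{0,0,c}(\sh^n)),\qquad\text{and hence}\qquad t_i(M)\leq T_i(M).
\end{equation}

\begin{lemma}\label{lem:formal}
Let $C$ be a $\cP$-complex.
\begin{enumerate}
\item If $\Phi$ is a composite of $\Delta_\sv,\Delta_\sw,\Delta_\sh,\nabla$, then $\rH_k(\Phi C)\to\rH_k(\Phi\tau_{<k}C)$ is surjective and $\rH_k(\Phi C)\to\rH_k(\Phi\tau_{\leq k}C)$ is bijective. In particular, $s_k(C)\leq T_k(C)=T_k(\tau_{\leq k}C)$.
\item If $\rH_k(\Delta_\sv^a\Delta_\sw^b\nabla^cC(0))=0$ whenever $a+b+c>N$, then $T_k(C)\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels of $C\to\tau_{<k}C$ and $C\to\tau_{\leq k}C$ have homology only in degrees $\geq k$ and $\geq k+1$ respectively. This remains true after applying $\Phi$, which gives (1). For (2), the triangle \eqref{eq:triangle} shows by induction on $m$ that $\rH_k(\Delta_\sv^a\Delta_\sw^b\nabla^c\Delta_\sh^mC(0))=0$ whenever $a+b+c+m>N$.
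\end{proof}

\section{Regularity of $\cP$-modules}\label{sec:reg}

In this section we prove Theorem~\ref{thm:A}. The following lemma is the only place where we need morphisms of $\cP$ that do not preserve coordinates.

\begin{lemma}\label{lem:moves}
Let $C$ be a $\cP$-complex and $X$ an object of $\cP$. Suppose that
\[\rH_j(\Delta_\sv C(X\oplus\sh))=0=\rH_j(\Delta_\sw C(X\oplus\sh)).\]
Then the map $\iota\colon\rH_j(\Delta_\sh C(X))\to\rH_j(\Delta_\sh C(X\oplus\sh))$ induced by $X\to X\oplus\sh$ is zero.
\end{lemma}

\begin{proof}
Replacing $C$ by $\Sigma_XC$, we may assume $X=0$. Let $u\colon0\to\sh$ be the unique morphism, and let $i_1,i_2\colon\sh\to\sh^2$ be the two inclusions. We use the same letters for the maps they induce on $C$. Then $\Delta_\sh C(0)=\Cone(u)$ and $\Delta_\sh C(\sh)=\Cone(i_1)$, and $\iota$ is induced by $(y,x)\mapsto(uy,i_2x)$. A $j$-cycle in $\Cone(u)$ is a pair with $\partial y=0$ and $\partial x=-uy$. In $\Cone(i_1)$ we have $\partial(x,0)=(uy,i_1x)$. It therefore suffices to show that $i_2x-i_1x$ is a boundary in $C(\sh^2)$.

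Consider the four morphisms $\sh\to\sh^2$ given by
\[i_1=(e_1,e_1^*),\qquad(e_1+e_2,e_1^*),\qquad(e_1+e_2,e_2^*),\qquad(e_2,e_2^*)=i_2.\]
Consecutive ones agree in one of their two entries. We show that $f'x-fx$ is a boundary when $f=(p,\xi)$ and $f'=(p',\xi)$. The case of equal first entries is the same, with $\sw$ in place of $\sv$.

Let $e,e^*$ be the generators of $\sh$ and $e'$ the generator of $\sv$. Since $\langle\xi,p'-p\rangle=0$, there is a morphism $\varphi\colon\sh\oplus\sv\to\sh^2$ that restricts to $f$ on $\sh$ and sends $e'$ to $p'-p$. Let $g=(e,e^*)$ and $g'=(e+e',e^*)$, regarded as morphisms $\sh\to\sh\oplus\sv$. Then $f=\varphi g$ and $f'=\varphi g'$. The chain $z=g'x-gx$ is a cycle, because $g'u=gu$. It is killed by the projection $\sh\oplus\sv\to\sh$, which is left inverse to both $g$ and $g'$. So $z$ is a $j$-cycle in $\Delta_\sv C(\sh)$, and is a boundary by hypothesis. Hence so is $\varphi z=f'x-fx$.
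\end{proof}

\begin{proposition}\label{prop:vanish}
Let $B$ be a $\cP$-complex with $\rH_j(B)=0$. Then $\rH_j(B^{a,b,c}(\sh^n))=0$ whenever $a+b+c+n>T_j(B)$.
\end{proposition}

\begin{proof}
We use induction on $n$, and for fixed $n$ induction on $c$. The case $n=0$ is the definition of $T_j(B)$. The case $c=0$ holds because $\Delta_\sv$ and $\Delta_\sw$ commute with homology. For $n,c\geq1$, consider the exact sequence
\[\rH_j(B^{a,b,c}(\sh^{n-1}))\xrightarrow{\ \iota\ }\rH_j(B^{a,b,c}(\sh^{n}))\to\rH_j(B^{a,b,c+1}(\sh^{n-1})).\]
The last term vanishes by induction on $n$. The groups $\rH_j(B^{a+1,b,c-1}(\sh^n))$ and $\rH_j(B^{a,b+1,c-1}(\sh^n))$ vanish by induction on $c$. Lemma~\ref{lem:moves}, applied to $B^{a,b,c-1}$ and $X=\sh^{n-1}$, now gives $\iota=0$.
\end{proof}

\begin{corollary}\label{cor:step}
If $\rH_j(B)=\rH_{j+1}(B)=0$, then $T_{j+1}(B)\leq T_j(B)+1$.
\end{corollary}

\begin{proof}
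Suppose $a+b+m>T_j(B)+1$. For $c+n=m$ with $n\geq1$, we have an exact sequence
\[\rH_{j+1}(B^{a,b,c}(\sh^n))\to\rH_{j+1}(B^{a,b,c+1}(\sh^{n-1}))\to\rH_j(B^{a,b,c}(\sh^{n-1})).\]
Its last term vanishes by Proposition~\ref{prop:vanish}. Composing these surjections, we see that $\rH_{j+1}(B^{a,b,m}(0))$ is a quotient of $\rH_{j+1}(B^{a,b,0}(\sh^m))=0$.
\end{proof}

In particular, every $\cP$-module satisfies $T_i(M)\leq T_1(M)+i-1$ for $i\geq1$. This is the Church--Ellenberg inequality with the generation degree removed.

\begin{theorem}\label{thm:quant}
Let $C$ be a $\cP$-complex and $M=\rH_k(C)$. Then we have:
\begin{enumerate}
\item $T_0(M)\leq\max(T_k(C),\ s_k(C)+1)$.
\item $T_i(M)\leq\max(s_{k+1}(C)+i-1,\ s_k(C)+i+1)$ for $i\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of $\tau_{\leq k}C\to\tau_{<k}C$ is quasi-isomorphic to $M$ placed in degree $k$. The resulting long exact sequences give
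\[T_i(M)\leq\max\big(T_{k+i}(\tau_{\leq k}C),\ T_{k+i+1}(\tau_{<k}C)\big).\]
By Corollary~\ref{cor:step}, the second term is at most $s_k(C)+i+1$, and for $i\geq1$ the first is at most $s_{k+1}(C)+i-1$. For $i=0$ the first term is $T_k(C)$, by Lemma~\ref{lem:formal}(1).
\end{proof}

Theorem~\ref{thm:A} follows from Theorem~\ref{thm:quant}, since $t_i\leq T_i$ and $s_k\leq T_k$. We can bound the local degree as well.

\begin{corollary}\label{cor:local}
Let $r\geq0$, and let $M$ be a $\cP$-module with $T_i(M)\leq r+i$ for all $i\geq0$. Then $\Sigma^{r+1}M$ is semi-induced, so $h^{\max}(M)\leq r$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift}, $M$ has finite presentation degree and $\rH_i^{\FI}(\Sigma^{r+1}M)_c=\rH_i(M^{0,0,c}(\sh^{r+1}))$. Let $i\geq1$. This group vanishes if $c<i$, because $M^{0,0,c}$ lives in degrees $\leq c$. It vanishes by Proposition~\ref{prop:vanish} if $c\geq i$, because then $c+r+1>T_i(M)$. Now apply Proposition~\ref{prop:known}.
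\end{proof}

\section{Congruence subgroups}\label{sec:cong}

In this section we prove Theorem~\ref{thm:B}, using Theorem~\ref{thm:C} and Corollary~\ref{cor:gen} from the next section. Fix $R$, $I$, $A$ and $d\geq1$ as in the theorem. We write $\Gamma_S=\GL_S(R,I)$. An \emph{elementary matrix} is a matrix $1+s\varepsilon_{ij}$ with $i\neq j$ and $s\in I$, where $\varepsilon_{ij}$ is a matrix unit.

\subsection{The congruence group of a pairing}

For $X=(V,W)$, the group $\fa(X)=V\otimes I\otimes W$ is a non-unital ring under
\[(p\otimes s\otimes\xi)(p'\otimes s'\otimes\xi')=\langle\xi,p'\rangle\,p\otimes ss'\otimes\xi'.\]
It is functorial in $X$. Let $G(X)$ be the group of units of $\Z\oplus\fa(X)$ of the form $1+\alpha$ with $\alpha\in\fa(X)$. The functor $G$ restricts to the $\FI$-group $\GL(R,I)$. The bar complex defines a $\cP$-complex
\[C(X)=\BarC(G(X);A),\]
and the underlying $\FI$-module of $\rH_k(C)$ is $\rH_k(\GL(R,I);A)$. Theorem~\ref{thm:B} will follow from the next proposition.

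\begin{proposition}\label{prop:main}
For all $k\geq0$ we have $T_k(C)\leq2k+d-1$ and $s_k(C)\leq2k+d-2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:quant} and Proposition~\ref{prop:main} give $T_i(M)\leq2k+d-1+i$ for all $i\geq0$. This proves (1), (2) and (3) by \eqref{eq:shift}. Corollary~\ref{cor:local} gives (4) and (b). Parts (a) and (c) then follow from Proposition~\ref{prop:known}.
\end{proof}

We prove Proposition~\ref{prop:main} by estimating separately the effect of adding rows and of adding columns. Let $D,E,Q$ be disjoint sets of sizes $a,b,c$. Put $P=E\sqcup Q$ and $n=|P|=b+c$. For $S\subset P$, let $X_S=(\Z^Q,\Z^S)$ with the pairing $\langle e_j^*,e_i\rangle=\delta_{ij}$. Thus
\[X_S\cong\sw^{S\cap E}\oplus\sh^{S\cap Q}\oplus\sv^{Q\setminus S}.\]
For any $\cP$-complex $B$ there is therefore a natural quasi-isomorphism
\begin{equation}\label{eq:Z}
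\Delta_\sv^a\Delta_\sw^b\nabla^cB(0)\simeq Z(B):=\Tot_{S\subset P}\Delta_\sv^aB(X_S).
\end{equation}
Concretely, $G(X_S\oplus\sv^D)$ is the group of matrices $1+\alpha\in\Gamma_{D\sqcup P}$ with $\alpha$ supported in the rows $D\sqcup Q$ and the columns $S$. (If $1+\beta$ is the inverse of such a matrix, then $\beta=-\alpha-\alpha\beta=-\alpha-\beta\alpha$ is supported in the same rows and columns.)

\subsection{Adding rows and columns}

The group $G(X)$ acts on $I\otimes W$ by right multiplication. For $X=X_S$ this is the usual action of matrices on row vectors in $I^S$.

\begin{lemma}\label{lem:rows}
We have $\rH_j(\Delta_\sv^aC(X))=0$ for $j<a$. Moreover, naturally in $X=(V,W)$, the group $\rH_a(\Delta_\sv^aC(X))$ is the group of $G(X)$-coinvariants of $(I\otimes W)^{\otimes a}\otimes A$.
\end{lemma}

\begin{proof}
Put $L=I\otimes W$. We have $G(X\oplus\sv^a)=L^a\rtimes G(X)$, where $g\in G(X)$ acts on each copy of $L$ by $y\mapsto yg^{-1}$. The $a$ commuting idempotent endomorphisms of $X\oplus\sv^a$ that kill one copy of $\sv$ act on this extension, and they induce the identity on $G(X)$. The complex $\Delta_\sv^aC(X)$ is the summand of $C(X\oplus\sv^a)$ on which they all vanish.

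Let $\widetilde{\BarC}(L)$ be the reduced integral bar complex. By the Eilenberg--Zilber theorem, the corresponding summand of $\rH_q(L^a;A)$ is $\rH_q(\widetilde{\BarC}(L)^{\otimes a}\otimes A)$. This is zero for $q<a$ and is $L^{\otimes a}\otimes A$ for $q=a$. The lemma follows from the corresponding summand of the Hochschild--Serre spectral sequence.
\end{proof}

\begin{lemma}\label{lem:cols}
We have $\rH_j(Z(C))=0$ for $j<n-d$.
\end{lemma}

\begin{proof}
We use cosets, as in \cite[\S6]{CMNR}. Write $G_S=G(X_S\oplus\sv^D)$ and $G=G_P$. The complex $Z(C)$ is a summand of $\Tot_S\BarC(G_S;A)$. By Shapiro's lemma, the latter computes the homology of $G$ with coefficients in $\cX\otimes A$, where $\cX=\Tot_S\Z[G/G_S]$. Since $\cX$ consists of free abelian groups, it is enough to show that $\rH_j(\cX)=0$ for $j<n-d$.

The subgroup $G_S$ is the pointwise stabilizer in $G$ of the columns $e_i$ with $i\in P\setminus S$. So $G/G_S$ is the set of families $(ge_i)_{i\in P\setminus S}$ with $g\in G$. Now let $\alpha$ be any matrix over $I$ supported in the rows $D\sqcup Q$ and the columns $P$. Then $1+\alpha$ is block triangular for the ordering $D,Q,E$, and it lies in $G$ exactly when its $Q\times Q$ block lies in $\Gamma_Q$. The other entries of $\alpha$ are unconstrained. Hence $\cX$ is the tensor product of the following complexes:
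\begin{itemize}
\item $b$ copies of the augmentation $\Z[I^{D\sqcup Q}]\to\Z$, in degrees $1$ and $0$;
\item the reduced chain complex, shifted up by one, of the inflation of $Y_c$ in which each vertex has a set of copies indexed by $I^D$.
\end{itemize}
Each of the first $b$ factors has free homology concentrated in degree $1$. By Theorem~\ref{thm:C}, the last factor has no homology in degrees $<c-d$. The claim follows from the K\"unneth theorem.
\end{proof}

These two lemmas already give $T_k(C)\leq 2k+d$. To obtain the exact constants we study the lowest nonzero homology group in Lemma~\ref{lem:rows}.

\begin{lemma}\label{lem:coinv}
Let $\overline L_S=\rH_a(\Delta_\sv^aC(X_S))$. Then $\rH_0(\Tot_S\overline L_S)=0$ if $n>a$, and $\rH_1(\Tot_S\overline L_S)=0$ if $n\geq a+d+1$.
\end{lemma}

\begin{proof}
Put $L_S=(I^S)^{\otimes a}\otimes A$. By Lemma~\ref{lem:rows} there is an exact sequence of cubes $0\to N_S\to L_S\to\overline L_S\to0$, where $N_S$ is spanned by the elements $fg-f$ with $f\in L_S$ and $g\in G(X_S)$.

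Expanding $(I^S)^{\otimes a}$ in coordinates, we write $L_S$ as a direct sum over the subsets $J\subset S$ with $|J|\leq a$, the summand for $J$ being spanned by the tensors that involve exactly the indices in $J$. If $n>a$, then for each $J$ the corresponding summand of the cube is constant in some direction. So $\Tot_SL_S$ is acyclic. This proves the first claim and gives
\[\rH_1(\Tot_S\overline L_S)\cong N_P\Big/\sum_{S\subsetneq P}N_S.\]

Suppose $n\geq a+d+1$. We have $G(X_P)=I^{Q\times E}\rtimes\Gamma_Q$. By Corollary~\ref{cor:gen}, this group is generated by the elementary matrices that it contains and by the subgroups $\Gamma_U$ with $U\subset Q$ and $|U|\leq d+1$. So $N_P$ is spanned by the elements $fg-f$, where $g$ is one of these generators and $f\in L_J$ with $|J|\leq a$. There are three cases.
\begin{itemize}
\item If $g=1+s\varepsilon_{ij}$, then $fg-f\in N_{J\cup\{j\}}$, and $|J\cup\{j\}|\leq a+1<n$.
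\item If $g\in\Gamma_U$ and $U\cap J=\emptyset$, then $fg=f$.
\item If $g\in\Gamma_U$ and $U\cap J\neq\emptyset$, then $fg-f\in N_{J\cup U}$, and $|J\cup U|\leq a+d<n$.
\end{itemize}
Thus $N_P=\sum_{S\subsetneq P}N_S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We claim the following:
\begin{enumerate}[label=(\roman*)]
\item If $a+n>2k+d-1$, then $\rH_k(Z(C))=0$.
\item If $a+n=2k+d-1$, then $\rH_k(\Delta_\sv^aC(X_P))\to\rH_k(Z(C))$ is surjective.
\end{enumerate}
By Lemmas~\ref{lem:rows} and~\ref{lem:cols}, we have $\rH_k(Z(C))=0$ unless $a\leq k$ and $n\leq k+d$. This leaves only three pairs $(a,n)$ with $a+n\geq 2k+d-1$. To treat them we use the spectral sequence
\[E^2_{i,j}=\rH_i\big(\Tot_S\rH_j(\Delta_\sv^aC(X_S))\big)\Longrightarrow\rH_{i+j}(Z(C)).\]
Here $E^2_{i,j}=0$ for $j<a$, and $E^2_{0,k}$ is a quotient of $\rH_k(\Delta_\sv^aC(X_P))$.
\begin{itemize}
\item If $(a,n)=(k,k+d)$, then $\rH_k(Z(C))=E^2_{0,k}$, which vanishes by Lemma~\ref{lem:coinv}.
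\item If $(a,n)=(k,k+d-1)$, then again $\rH_k(Z(C))=E^2_{0,k}$.
\item If $(a,n)=(k-1,k+d)$, then $n=a+d+1$. So $E^2_{1,k-1}=0$ by Lemma~\ref{lem:coinv}, and $\rH_k(Z(C))$ is a quotient of $E^2_{0,k}$.
\end{itemize}
The first case proves (i), and the other two prove (ii).

By \eqref{eq:Z} and Lemma~\ref{lem:formal}(2), claim (i) gives $T_k(C)\leq2k+d-1$. Now let $a+n\geq2k+d-1$. By (i), (ii) and Lemma~\ref{lem:formal}(1), the composite
\[\rH_k(\Delta_\sv^aC(X_P))\to\rH_k(Z(C))\to\rH_k(Z(\tau_{<k}C))\]
is surjective. It factors through $\rH_k(\Delta_\sv^a\tau_{<k}C(X_P))$, which is zero because $\Delta_\sv$ commutes with homology. Hence $\rH_k(Z(\tau_{<k}C))=0$. Applying Lemma~\ref{lem:formal}(2) to $\tau_{<k}C$ gives $s_k(C)\leq2k+d-2$. \qed

\section{The complex of mod-$I$ frames}\label{sec:frames}

In this section we prove Theorem~\ref{thm:C}. Throughout, $d\geq1$ and $Q$ is a set with $n$ elements.

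\subsection{The stable range condition}

A column $x\in R^Q$ is \emph{unimodular} if it has a left inverse. Given $q\in Q$, we write $x=(x',x_q)$ with $x'\in R^{Q\setminus q}$. Bass's condition $\SR_{d+2}$ \cite{Bass} says that if $n\geq d+2$ and $x$ is unimodular, then $x'+fx_q$ is unimodular for some $f\in R^{Q\setminus q}$.

\begin{definition}\label{def:SR}
The ideal $I$ \emph{satisfies $\SR_{d+2}$} if the following holds whenever $n\geq d+2$. For distinct $i,q\in Q$ and unimodular $x\in e_i+I^Q$, there is $f\in I^{Q\setminus q}$ such that $x'+fx_q$ is unimodular.
\end{definition}

We will use the following standard observation.
\begin{itemize}
\item[($*$)] If $(x',x_q)$ is unimodular and some entry $x_i$ of $x'$ lies in $1+I$, then $(x',ux_q)$ is unimodular for some $u\in I$.
\end{itemize}
Indeed, if $\lambda'x'+\lambda_qx_q=1$ and $s=1-x_i$, then $x_i+s\lambda'x'+(s\lambda_q)x_q=1$. By ($*$), if $R$ satisfies $\SR_{d+2}$ then so does every ideal $I$. From now on we assume only that $I$ satisfies $\SR_{d+2}$.

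A \emph{frame} is a family $(x_i)_{i\in T}$, where $T\subset Q$ and $x_i\in e_i+I^Q$, that has a left inverse as a $Q\times T$ matrix. We call $i$ the \emph{label} of $x_i$. A frame is \emph{completable} if it has the form $(ge_i)_{i\in T}$ with $g\in\Gamma_Q$. Let $U_Q$ be the simplicial complex whose vertices are the labelled unimodular columns $x\in e_i+I^Q$ and whose simplices are the frames. The completable frames form a subcomplex $Y_Q$, and $Y_n=Y_{[n]}$.

Let $x$ be a vertex with label $i$ whose $i$th entry is $1$. Define $\pi_x\colon R^Q\to R^{Q\setminus i}$ by sending $z$ to $z-xz_i$ and then deleting the $i$th entry, which is zero. Row reduction shows that a family containing $x$ is a frame if and only if $\pi_x$ takes its other members to a frame.

Given $q\in Q$ and a right ideal $K$ of $R$ contained in $I$, let $U^K_Q\subset U_Q$ be the full subcomplex on the vertices whose $q$th entry lies in $\delta_{iq}+K$, where $i$ is the label. Thus $U_Q^I=U_Q$. The matrices $g\in\Gamma_Q$ for which the $q$th row of $g-1$ has entries in $K$ form a subgroup $\Gamma_Q^K$, and it preserves $U^K_Q$.

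\begin{lemma}\label{lem:trans}
We have the following:
\begin{enumerate}
\item If $n\geq d+2$ and $x$ is a vertex of $U_Q^K$ with label $q$, then $gx=e_q$ for some $g\in\Gamma_Q^K$.
\item Every frame with at most $n-d-1$ members is completable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $x_q=1+\kappa$ with $\kappa\in K$, and choose $j\neq q$. The column $(x'+e_jx_q,x_q)$ is unimodular, and its $j$th entry lies in $1+I$. By ($*$), the column $(x'+e_jx_q,ux_q)\in e_j+I^Q$ is unimodular for some $u\in I$. By Definition~\ref{def:SR}, there are therefore $f\in R^{Q\setminus q}$ and a row $\lambda$ with $\lambda(x'+fx_q)=1$. Define
\[g_1(z',z_q)=(z'+fz_q,\ z_q),\qquad g_2(z',z_q)=(z',\ z_q-\kappa\lambda z').\]
Then $g_1^{-1}g_2g_1$ lies in $\Gamma_Q^K$ and takes $x$ to a column $(y,1)$, where $y\in I^{Q\setminus q}$. Follow it by $(z',z_q)\mapsto(z'-yz_q,z_q)$.

(2) We use induction on the number of members. By (1) with $K=I$, we may assume that one member is $e_i$. The images of the others under $\pi_{e_i}$ form a frame, which by induction extends to a matrix in $\Gamma_{Q\setminus i}$. Restoring the $i$th row and column gives a block triangular completion.
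\end{proof}

\subsection{Two simplicial lemmas}\label{sec:simplicial}

A simplicial complex is \emph{$m$-acyclic} if its reduced homology vanishes in degrees $\leq m$. For $m=-1$ this means that it is nonempty, and for $m<-1$ there is no condition. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$. The link of the empty simplex is the whole complex.

An \emph{inflation} of $Y$ is obtained by replacing each vertex by a nonempty set of copies. Its simplices are the sets consisting of one copy of each vertex of a simplex of $Y$. The following lemma is standard; for the first part see \cite{BWW}.

\begin{lemma}\label{lem:simp}
Let $Y$ be a simplicial complex.
\begin{enumerate}
\item If $\Lk(\sigma)$ is $(m-|\sigma|)$-acyclic for every simplex $\sigma$, including the empty one, then every inflation of $Y$ is $m$-acyclic.
\item Let $Y_0\subset Y$ be an $m$-acyclic full subcomplex. If $\Lk(\sigma)\cap Y_0$ is $(m-|\sigma|)$-acyclic for every nonempty simplex $\sigma$ with no vertex in $Y_0$, then $Y$ is $m$-acyclic.
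\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a base copy of each vertex, and change basis by replacing every other copy by its difference with the base copy. The reduced chain complex of the inflation splits as a direct sum of reduced chain complexes of links $\Lk(\sigma)$, shifted up by $|\sigma|$. Here $\sigma$ is the set of vertices at which a difference is used.

For (2), filter the chains of $(Y,Y_0)$ by the number of vertices outside $Y_0$. The associated graded is the sum of the reduced chain complexes of the $\Lk(\sigma)\cap Y_0$, shifted up by $|\sigma|$.
\end{proof}

\subsection{Acyclicity}

\begin{proposition}\label{prop:U}
Fix $q$ and $K$ as above. Let $\sigma$ be a possibly empty simplex of $U_Q$ whose vertex with label $q$, if it has one, lies in $U_Q^K$. Then $\Lambda=\Lk(\sigma)\cap U_Q^K$ is $(n-|\sigma|-d-2)$-acyclic.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $q$, $K$ and $\sigma$ at once. We may assume $n\geq|\sigma|+d+1$, since otherwise there is nothing to prove.

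\emph{Case 1: $\sigma$ has a vertex $x$ with label $q$.} Since $n\geq d+2$, Lemma~\ref{lem:trans}(1) lets us assume $x=e_q$. Put $\bar\sigma=\pi_x(\sigma\setminus x)$. The map $\pi_x$ exhibits $\Lambda$ as an inflation of the link of $\bar\sigma$ in $U_{Q\setminus q}$. By induction, applied with $K=I$, the link of any simplex $\tau$ in this link is $(n-|\sigma|-|\tau|-d-2)$-acyclic. Now apply Lemma~\ref{lem:simp}(1).

\emph{Case 2: $\sigma$ is nonempty and has no vertex with label $q$.} Choose $x\in\sigma$, with label $i$. Again $n\geq d+2$, so $x'+fx_q$ is unimodular for some $f\in I^{Q\setminus q}$. After applying the element $(z',z_q)\mapsto(z'+fz_q,z_q)$ of $\Gamma^K_Q$, we may assume that $x'$ is unimodular. If $n=d+2$, then $\sigma=\{x\}$ and we only need $\Lambda$ to be nonempty. This holds because $e_q\in\Lambda$.

If $n\geq d+3$, then Lemma~\ref{lem:trans}(1) gives an element of $\Gamma_{Q\setminus q}\subset\Gamma_Q^K$ taking $x'$ to $e_i$. So we may assume $x=e_i+e_qt$ with $t\in I$. Put $K'=K+tI$ and $\bar\sigma=\pi_x(\sigma\setminus x)$. The $q$th entry of $\pi_x(z)$ is $z_q-tz_i$, and the remaining entries are those of $z$. Since $z_i$ can be any element of $I$, the map $\pi_x$ exhibits $\Lambda$ as an inflation of
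\[\overline\Lambda=\Lk(\bar\sigma)\cap U^{K'}_{Q\setminus i}.\]
The simplex $\bar\sigma$ has no vertex with label $q$. So for any simplex $\tau$ of $\overline\Lambda$, the inductive hypothesis applies to $\bar\sigma\cup\tau$. It shows that the link of $\tau$ in $\overline\Lambda$ is $(n-|\sigma|-|\tau|-d-2)$-acyclic. Apply Lemma~\ref{lem:simp}(1).

\emph{Case 3: $\sigma$ is empty.} Put $m=n-d-2$. We pass through the full subcomplexes
\[U^0_Q\subset U^*\subset U^K_Q,\]
where $U^0_Q$ is defined by the zero ideal, and $U^*$ is obtained from $U_Q^K$ by deleting the vertices with label $q$ that are not in $U^0_Q$.

The complex $U^0_Q$ is the join of $U_{Q\setminus q}$ with the nonempty discrete set of vertices $(y,1)$ with label $q$. By induction $U_{Q\setminus q}$ is $(m-1)$-acyclic, so $U^0_Q$ is $m$-acyclic. A simplex of $U^*$ with no vertex in $U^0_Q$ has no vertex with label $q$. So Case~2 for the zero ideal and Lemma~\ref{lem:simp}(2) show that $U^*$ is $m$-acyclic. Finally, a nonempty simplex of $U^K_Q$ with no vertex in $U^*$ is a single vertex with label $q$. Its link in $U_Q^K$ is contained in $U^*$, and is $(m-1)$-acyclic by Case~1. By Lemma~\ref{lem:simp}(2), $U_Q^K$ is $m$-acyclic.
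\end{proof}

It remains to deal with the frames that are not completable.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $m=n-d-2$, and let $\widetilde Y$ be an inflation of $Y_Q$. It is nonempty when $n\geq1$, so we may assume $m\geq0$. By Lemma~\ref{lem:trans}(2), $Y_Q$ contains the $m$-skeleton of $U_Q$. Let $\widetilde U$ be the inflation of $U_Q$ with the same sets of copies. It is $m$-acyclic by Proposition~\ref{prop:U} and Lemma~\ref{lem:simp}(1). Hence $\widetilde Y$ is $(m-1)$-acyclic, and $\widetilde\rH_m(\widetilde Y)$ is generated by the boundaries of the $(m+1)$-simplices of $\widetilde U$.

Let $\rho=(x_j)_{j\in T}$ be a frame with $|T|=m+2=n-d$. Since $d\geq1$, we can choose $r\in Q\setminus T$. We will find a vertex $y$ with label $r$ such that $(\rho\setminus x_j)\cup y$ is completable for every $j\in T$. Then any copy of $y$ cones off, inside $\widetilde Y$, the boundary of any simplex above $\rho$, and the theorem follows.

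Regard $\rho$ as a $Q\times T$ matrix and choose a left inverse $\lambda$. Write $\mathrm{pr}_T$ and $\mathrm{pr}_{Q\setminus T}$ for the coordinate projections. Let $\mu$ be the $T\times(Q\setminus T)$ block of $\lambda$. After replacing $\lambda$ by $\lambda-\mu\,\mathrm{pr}_{Q\setminus T}(1-\rho\lambda)$, we may assume $\lambda\equiv\mathrm{pr}_T\bmod I$.

Fix $j_0\in T$. By Lemma~\ref{lem:trans}(2) there is $g\in\Gamma_Q$ with $ge_l=x_l$ for all $l\in T\setminus j_0$. Put $y=ge_r$, so that $\lambda y\in I^T$. Multiplying $g$ on the right by $1+s\varepsilon_{lr}$, where $l\in T\setminus j_0$ and $s\in I$, adds $x_ls$ to $y$ and changes no other column. So we may assume that all the entries of $\lambda y$ are equal.

Given $j\in T$, let $\theta$ be the permutation matrix that exchanges $j$ and $j_0$, viewed as acting on $R^T$ or on $R^Q$. Put $\widetilde\theta=1+\rho(\theta-1)\lambda$. This is an involution of $R^Q$ that is congruent to $\theta$ modulo $I$, fixes $y$, and satisfies $\widetilde\theta\rho=\rho\theta$. Therefore $\widetilde\theta g\theta$ lies in $\Gamma_Q$. It sends $e_r$ to $y$, and $e_l$ to $x_l$ for every $l\in T\setminus j$, as required.
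\end{proof}

\begin{corollary}\label{cor:gen}
The group $\Gamma_Q$ is generated by the elementary matrices and the subgroups $\Gamma_U$ with $U\subset Q$ and $|U|\leq d+1$.
\end{corollary}

\begin{proof}
We may assume $n\geq d+2$, so that $Y_Q$ is connected. Let $H\subset\Gamma_Q$ be generated by the stabilizers of the columns $e_j$. Assigning the coset $gH$ to the vertex $ge_j$ with label $j$ is well defined, and the two ends of an edge receive the same coset. Hence $H=\Gamma_Q$. The stabilizer of $e_j$ is generated by $\Gamma_{Q\setminus j}$ and elementary matrices, so we are done by induction on $n$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The upper bounds all come from Theorem~\ref{thm:B}, since Dedekind domains satisfy $\SR_3$. The lower bounds use well-known classes.

(1) Since $I/I^2\cong R/I\neq0$, there is a nonzero additive map $\chi\colon I/I^2\to\F$ to a field. Choose $s\in I$ with $\chi(s)\neq0$. For $1\leq m\leq k$, the homomorphism $g\mapsto\chi(g_{2m-1,2m})$ defines a class $u_m\in\rH^1(\Gamma_{2k};\F)$. The product $u_1\cdots u_k$ restricts to zero on $\Gamma_S$ for every $S\subsetneq[2k]$, because one of its factors does. The commuting matrices $1+s\varepsilon_{2m-1,2m}$ define a homomorphism $\Z^k\to\Gamma_{2k}$. On the image of the fundamental class of $\Z^k$, the product takes the value $\pm\chi(s)^k\neq0$. So $\rH_k(\Gamma_{2k};\Z)$ is not spanned by classes from proper subsets.

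(2) The generation degree is $2$ by (1). The group $\Gamma_1$ is trivial, $\Gamma_2$ is a nontrivial free group, and $\rH_1(\Gamma_3;\Z)$ is finite \cite{LS}. So $\rH_1(\Gamma_2;\Z)\to\rH_1(\Gamma_3;\Z)$ is not injective, and the local degree is at least $2$. The colimit of $\rH_1(\Gamma_S;\Z)$ over the proper subsets $S$ of $[3]$ is the infinite group $\rH_1(\Gamma_2;\Z)^3$. So the presentation degree is at least $3$.

(3) Let $R$ be the ring of continuous complex-valued functions on the sphere $S^{2d+1}$. It satisfies $\SR_{d+2}$ by a theorem of Vaserstein \cite{Va}. Let $I$ be the ideal of functions vanishing at a base point. Then $\Gamma_n$ is the group of based maps $S^{2d+1}\to\GL_n(\C)$, and there are compatible homomorphisms
\[\Gamma_n\twoheadrightarrow\pi_{2d+1}(\GL_n(\C))\to\pi_{2d+1}(\GL_\infty(\C))\cong\Z.\]
The composite is surjective for $n=d+1$. It is zero on $\Gamma_S$ when $|S|\leq d$, because $\pi_{2d+1}(\GL_d(\C))$ is finite. So $\rH_1(\Gamma_{d+1};\Z)$ is not spanned by classes from proper subsets.
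\end{proof}

\end{document}
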